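\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\la}{\triangleright}
\newcommand{\cla}{\mathbin{\bar\triangleright}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CR}{\mathcal{R}}

\begin{document}

\begin{center}
{\LARGE BRAIDED PARITY AND THE CONJUGATE ACTION\\[4pt]
OF THE CONFORMAL ALGEBRA}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} We give a short proof of Majid's theorem that computes
the conjugate of the fundamental action of a double-bosonisation and shows that
the braided antipode intertwines the two actions. The proof rests on two
formulae which contain no braiding and are mirror images of each other. We also
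recover the action of the $q$-conformal algebra on $q$-spacetime by
$R$-commutators, and its classical limit.
\end{quote}

\section{Introduction}

In classical geometry the reflection $x\to-x$ of spacetime changes the sign of
the translations and the special conformal transformations, and commutes with
rotations and dilatations. Majid \cite{conf} found a $q$-deformation of this
fact. His $q$-conformal algebra acts on $q$-spacetime, the special conformal
generators acting by the braided commutator
\[
c_j\la f=\frac{fx_j-m\Psi(f\otimes x_j)}{q-q^{-1}},
\]
where $m$ is the product and $\Psi$ the braiding. Conjugation by $*$ gives a
second action, with $\Psi^{-1}$ in place of $\Psi$, and the two are intertwined
by the braided antipode $\sigma$, which deforms the reflection. The general
statement is \cite[Theorem~A.2]{conf}. It applies to the double-bosonisation $U$
of any dual pair of $*$-braided groups $B,C$, acting on $C$. In this note we give
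a simpler proof in the same generality.

The idea is that $\sigma$ already contains all the braid crossings that are
needed. If $S$ is the antipode of $U$ and $c_1\otimes c_2$ is the braided
coproduct of $c\in C$, we show that
\[
c\la\sigma x=\sigma(xc_1)\,c_2,\qquad
\sigma\big((Sc)\la x\big)=c_1\,\sigma(c_2x).
\]
Each right hand side is the other read backwards. Since $*$ reverses products
and coproducts and commutes with $\sigma$, it exchanges them, and the theorem
follows.

The only earlier proof known to us is the one in \cite{conf}. It takes the
Poincar\'e sector from \cite{qsta}, where the intertwining role of $\sigma$ was
discovered. For the remaining sector it substitutes an explicit formula for $Sc$
and reaches an expression with six copies of $\CR^{\pm1}$ and two Drinfeld
elements, to be reduced by the Yang--Baxter equation in a further computation
which is described in words. We need no formula for $Sc$, no Drinfeld elements
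and no Yang--Baxter moves, because the antipode axiom determines the action of
$Sc$ by a telescoping product. The tools are standard. They are the cancellation
of convolution inverses \cite{Swe} and the braided antimultiplicativity of
$\sigma$ \cite{alg}, which is also used in \cite{conf}. Eliminating $\Psi$ in
favour of $\sigma$ is close in spirit to Schauenburg's observation \cite{Sch}
that the braiding of a braided Hopf algebra with itself is determined by its
other structure maps.

Section~2 fixes the setting and Section~3 contains the proof. In Section~4 we
derive the geometrical conclusion of \cite{conf}, that the usual special
conformal transformations are the scaling limit of the braided adjoint action.
The statement of the theorem presupposes that $U$ acts on $C$ and has a
quasi-$*$ structure. These facts are due to Majid \cite{con,conf}, and we prove
them directly in the Appendix. Apart from elementary properties of quantum and
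braided groups, the theorem then relies only on the construction of the Hopf
algebra $U$ itself \cite{con}.

We write ordinary coproducts as $\Delta h=h_{(1)}\otimes h_{(2)}$ and braided
ones as $\underline\Delta x=x_1\otimes x_2$, with summation understood. Braided
antipodes, denoted $\underline S$ in \cite{conf}, are written $\sigma$ and are
invertible, as they are there. We work over $\mathbb C$. The same calculations
hold over $\mathbb C[[t]]$, with $t^*=t$ and completed tensor products.

\section{Double-bosonisation and its action}

This section collects the definitions, in the conventions of
\cite[Appendix]{conf}. Let $H$ be a quasitriangular Hopf algebra. We write
$\CR=\alpha\otimes\beta$ and $\CR^{-1}=\bar\alpha\otimes\bar\beta$, with primes
for further copies. Then
\begin{equation}\label{R}
\begin{gathered}
(\Delta\otimes\id)\CR=\alpha\otimes\alpha'\otimes\beta\beta',\qquad
(\id\otimes\Delta)\CR=\alpha'\alpha\otimes\beta\otimes\beta',\\
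(\id\otimes\Delta)\CR^{-1}
 =\bar\alpha\bar\alpha'\otimes\bar\beta\otimes\bar\beta',\qquad
S\alpha\otimes\beta=\CR^{-1},\qquad S\alpha\otimes S\beta=\CR .
\end{gathered}
\end{equation}
Left $H$-modules are braided by
\[
\Psi(v\otimes w)=\beta\la w\otimes\alpha\la v,\qquad
\Psi^{-1}(v\otimes w)=\bar\alpha\la w\otimes\bar\beta\la v .
\]
A braided group is a Hopf algebra in this category. Thus its structure maps are
$H$-linear and
$\underline\Delta(xy)=x_1(\beta\la y_1)\otimes(\alpha\la x_2)y_2$. Its antipode
is braided-antimultiplicative and braided-anticomultiplicative \cite{alg}, which
we use in the forms
\begin{equation}\label{anti}
m\Psi(\sigma x\otimes\sigma y)=\sigma(xy),\qquad
m\Psi^{-1}(x\otimes y)=\sigma^{-1}(\sigma x\cdot\sigma y),\qquad
\Psi^{-1}\underline\Delta(\sigma x)=\sigma x_1\otimes\sigma x_2 .
\end{equation}
The opposite coproduct is
$x_{1^\op}\otimes x_{2^\op}=\Psi^{-1}\underline\Delta x
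=\bar\alpha\la x_2\otimes\bar\beta\la x_1$.

Let $B,C$ be braided groups with a duality pairing $\ev:B\otimes C\to\mathbb C$,
possibly degenerate. This means that units are dual to counits and
\begin{equation}\label{pair}
\begin{gathered}
\ev(ab,x)=\ev(b,x_1)\ev(a,x_2),\qquad \ev(b,xy)=\ev(b_2,x)\ev(b_1,y),\\
\ev(\sigma b,x)=\ev(b,\sigma x),\qquad \ev(h\la b,x)=\ev(b,Sh\la x).
\end{gathered}
\end{equation}
The {\em double-bosonisation} $U=U(B)$ is the Hopf algebra generated by the
algebras $H$, $B$ and $C^\op$ with relations
\begin{gather}
hb=(h_{(1)}\la b)h_{(2)},\qquad hc=(h_{(2)}\la c)h_{(1)},\label{smash}\\
b_1\beta c_1\,\ev(\alpha\la b_2,c_2)
 =\ev(b_1,\beta\la c_1)\,c_2\alpha b_2,\label{cross}
\end{gather}
in which $H$ is a sub-Hopf algebra and
\begin{equation}\label{cop}
\Delta b=b_1\beta\otimes\alpha\la b_2,\qquad
\Delta c=\beta\la c_1\otimes c_2\alpha .
\end{equation}
This is the left-handed form of \cite[Theorem~3.2]{con}. The sub-Hopf algebra
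generated by $B,H$ is the bosonisation $B\rtimes H$. The {\em fundamental
action} of $U$ on $x\in C$ extends the given action of $H$ by
\begin{equation}\label{act}
b\la x=\ev(\sigma^{-1}b,x_{1^\op})\,x_{2^\op},\qquad
c\la x=(\beta\la\sigma c_1)(\alpha\la x)\,c_2 .
\end{equation}
These are braided differentiation and the right braided adjoint action (see
Proposition~\ref{covariant}). In formulae with values in $C$, products are those
of $C$.

Next, suppose that $H$ is a Hopf $*$-algebra with
$\CR^{*\otimes*}=\CR_{21}$, and that $B,C$ are $*$-braided groups. That is, each
has an antilinear involution with
\begin{equation}\label{star}
(xy)^*=y^*x^*,\qquad \underline\Delta(x^*)=(x_2)^*\otimes(x_1)^*,\qquad
\epsilon(x^*)=\overline{\epsilon(x)},\qquad \sigma(x^*)=(\sigma x)^* .
\end{equation}
As in \cite{conf}, we require for $h\in H$, $b\in B$ and $x\in C$ that
\begin{equation}\label{unitary}
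\overline{\ev(b,x)}=\ev(b^*,x^*),\qquad (h\la b)^*=(Sh)^*\la b^*,\qquad
(h\la x)^*=S(h^*)\la x^* .
\end{equation}
The three involutions then make $U$ a quasi-$*$ Hopf algebra (see
Proposition~\ref{quasi}). Its {\em conjugate action} \cite{qsta} is defined by
\[
u\cla x=\big(S(u^*)\la x^*\big)^*,\qquad u\in U,\ x\in C.
\]

\section{Conjugate action}

We first remove the braidings from the action of the generators, and then from
the action of their antipodes. Neither step involves $*$.

\begin{lemma}\label{first}
For $b\in B$ and $c,x\in C$,
\[
b\la\sigma x=\ev(b,x_1)\,\sigma x_2,\qquad c\la\sigma x=\sigma(xc_1)\,c_2 .
\]
\end{lemma}

\begin{proof}
By (\ref{act}) and (\ref{anti}), we have
$b\la\sigma x=\ev(\sigma^{-1}b,\sigma x_1)\sigma x_2=\ev(b,x_1)\sigma x_2$ and
$c\la\sigma x=m\Psi(\sigma x\otimes\sigma c_1)\,c_2=\sigma(xc_1)c_2$.
\end{proof}

\begin{lemma}\label{second}
For $b\in B$ and $c,x\in C$,
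\[
(Sb)\la x=x_1\,\ev(b,x_2),\qquad
(Sc)\la x=\sigma^{-1}\big(c_1\,\sigma(c_2x)\big).
\]
\end{lemma}

\begin{proof}
By (\ref{cop}), the antipode axiom for $b$ is
$b_1\beta S(\alpha\la b_2)=\epsilon(b)$, so $\beta S(\alpha\la b)=\sigma b$.
Hence $(S\beta)(\alpha\la\sigma b)=(S\beta)\beta'S(\alpha'\alpha\la b)=Sb$, which
is the usual formula for the antipode of a biproduct \cite{Rad}. Using
(\ref{act}), the invariance of $\ev$ and $S\alpha\otimes S\beta=\CR$, we get
\[
(Sb)\la x=\ev\big(b,(S\alpha)\bar\alpha\la x_2\big)\,(S\beta)\bar\beta\la x_1
=x_1\,\ev(b,x_2).
\]

For $c$, put $\hat c=(\bar\beta\la c)\bar\alpha\in U$. By (\ref{cop}) and
$S\alpha\otimes\beta=\CR^{-1}$, the antipode axiom is
$\widehat{c_1}\,Sc_2=\epsilon(c)$. In the action of $\hat c$, the copy of $\CR$
from (\ref{act}) meets its inverse:
\[
\hat c\la x
=(\beta\bar\beta\la\sigma c_1)(\alpha\bar\alpha\bar\alpha'\la x)
 (\bar\beta'\la c_2)
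=(\sigma c_1)\,m\Psi^{-1}(c_2\otimes x)
=(\sigma c_1)\,\sigma^{-1}(\sigma c_2\cdot\sigma x).
\]
Let $\rho(u)=u\la(\ )$, let $\ell(c)$ be left multiplication by $c$ on $C$, and
let $\ell'(c)=\sigma^{-1}\ell(c)\sigma$. The antipode axiom now gives
\[
\ell(\sigma c_1)\,\ell'(\sigma c_2)\,\rho(Sc_3)=\epsilon(c)\,\id .
\]
Since $\ell$ and $\ell'$ are algebra maps, we conclude that
\[
\rho(Sc)=\ell'(c_1)\,\ell(c_2)\,\ell(\sigma c_3)\,\ell'(\sigma c_4)\,\rho(Sc_5)
=\ell'(c_1)\,\ell(c_2).
\]
The first equality uses $c_1\sigma c_2=\epsilon(c)$ twice, and the second applies
the preceding display to the last three factors.
\end{proof}

\begin{theorem}[{Majid \cite[Theorem~A.2]{conf}}]\label{main}
The conjugate action of $U$ on $C$ is given by
\[
h\cla x=h\la x,\qquad b\cla x=\ev(b,x_1)\,x_2,\qquad
c\cla x=(\bar\alpha\la\sigma^{-1}c_{1^\op})(\bar\beta\la x)\,c_{2^\op},
\]
and $u\la\sigma x=\sigma(u\cla x)$ for all $u\in U$ and $x\in C$.
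\end{theorem}

\begin{proof}
We have $h\cla x=h\la x$ by (\ref{unitary}), since $(S\circ*)^2=\id$ on $H$.
Apply Lemma~\ref{second} to $b^*,c^*,x^*$ and take $*$ of the result. By
(\ref{star}) and (\ref{unitary}), this reads each formula backwards:
\begin{equation}\label{mirror}
b\cla x=\ev(b,x_1)\,x_2,\qquad
c\cla x=\sigma^{-1}\big(\sigma(xc_1)\,c_2\big).
\end{equation}
By Lemma~\ref{first} and the $H$-linearity of $\sigma$, we therefore have
$u\cla(\ )=\sigma^{-1}\rho(u)\sigma$ for $u$ in $H$, $B$ or $C^\op$. Both sides
are linear and multiplicative in $u$, because $S$ and $*$ each reverse products.
So they agree on all of $U$. Finally, (\ref{anti}) and (\ref{R}) put
(\ref{mirror}) in the stated form:
\[
c\cla x=m\Psi^{-1}(xc_1\otimes\sigma^{-1}c_2)
=(\bar\alpha\bar\alpha'\la\sigma^{-1}c_2)(\bar\beta\la x)(\bar\beta'\la c_1)
=(\bar\alpha\la\sigma^{-1}c_{1^\op})(\bar\beta\la x)\,c_{2^\op}.\qedhere
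\]
\end{proof}

No grading, finite-dimensionality or generation by primitive elements has been
assumed. The reality of $\CR$ was not used in the calculation either. It is
needed only for the quasi-$*$ structure on $U$.

\section{Special conformal transformations}

We now specialise to the linear braided groups of \cite{poi}, with $q=e^{t/2}$.
Here $H$ is the $q$-rotation algebra extended by a dilaton, $C$ is $q$-spacetime
with coordinates $x_i$, and $B$ is generated by momenta $p^i$. The generators are
primitive, and
\[
\ev(p^i,x_j)=\delta^i{}_j,\qquad
\Psi(x_i\otimes x_j)=x_b\otimes x_a\,{\bf R}^a{}_i{}^b{}_j .
\]
Let $c_j$ be the copy of $x_j$ in $C^\op\subset U$, divided by $q-q^{-1}$. Put
$L^{+i}{}_j=\ev(p^i,\beta\la x_j)\alpha$ and
$L^{-i}{}_j=\ev(\alpha\la p^i,x_j)\beta$. Then (\ref{cross}) and (\ref{cop})
become
\[
[p^i,c_j]=\frac{L^{+i}{}_j-L^{-i}{}_j}{q-q^{-1}},\qquad
\Delta p^i=p^i\otimes1+L^{-i}{}_a\otimes p^a,\qquad
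\Delta c_j=c_a\otimes L^{+a}{}_j+1\otimes c_j .
\]
This is the $q$-conformal algebra of \cite{conf}, where $L^\pm$ is written
${\bf l}^\pm\varsigma^{\mp1}$.

\begin{propos}\label{commutator}
The fundamental action makes $q$-spacetime a module algebra for the
$q$-conformal algebra, with $p^i\la x_j=-\delta^i{}_j$ and
\[
c_j\la f=\frac{fx_j-m\Psi(f\otimes x_j)}{q-q^{-1}},\qquad f\in C.
\]
Given $*$-structures as in Section~2, the conjugate action $c_j\cla f$ is
obtained by replacing $\Psi$ with $\Psi^{-1}$, and
$c_j\la\sigma f=\sigma(c_j\cla f)$.
\end{propos}

\begin{proof}
Covariance is proved in Proposition~\ref{covariant}. For the formulae, insert
$\underline\Delta x_j=x_j\otimes1+1\otimes x_j$, $\sigma x_j=-x_j$ and
$\sigma p^i=-p^i$ into (\ref{act}) and Theorem~\ref{main}.
\end{proof}

On a monomial the braiding moves $x_j$ past one factor at a time, so
\[
m\Psi(x_{i_1}\cdots x_{i_r}\otimes x_j)=x_{a_1}x_{k_1}\cdots x_{k_r}\,
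{\bf R}^{k_1}{}_{i_1}{}^{a_1}{}_{a_2}\cdots{\bf R}^{k_r}{}_{i_r}{}^{a_r}{}_j ,
\]
and $c_j$ acts by the $R$-commutator of \cite{conf}. For $\Psi^{-1}$ one
replaces ${\bf R}$ by ${\bf R}_{21}^{-1}$.

To take the classical limit we use the standard description of $n$-dimensional
$q$-Euclidean space \cite{FRT}. In the present normalisation, the braiding on the
span of the $x_i\otimes x_j$ and the relations of $C$ are
\begin{equation}\label{spec}
\Psi=q^2P_s-P_a+q^{2-n}P_0,\qquad mP_a=0,
\end{equation}
and $C$ is a flat deformation of the polynomial algebra. Here $P_s,P_a,P_0$ are
complementary projectors, which at $q=1$ become the traceless symmetric,
antisymmetric and trace projectors of a metric $\eta$. The description also holds
for $q$-Minkowski space, with $n=4$. Indeed, it is obtained from the Euclidean
case by twisting with a cocycle $\chi$ equal to $1$ at $q=1$ \cite{euc}, and this
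replaces $\Psi$ by $\chi\Psi\chi^{-1}$ and $m$ by $m\chi^{-1}$.

\begin{propos}
For these spacetimes the action of $c_j$ is regular at $q=1$. Its value there is
the special conformal vector field
\[
\Big(\tfrac12\,\eta_{ij}\,x\cdot x-x_ix_j\Big)\frac{\partial}{\partial x_i}.
\]
\end{propos}

\begin{proof}
By (\ref{spec}), $m\Psi=q^2m-(q^2-q^{2-n})mP_0$ on $x_i\otimes x_j$. Hence
\[
c_j\la x_i=-q\,x_ix_j+\frac{q^2-q^{2-n}}{q-q^{-1}}\,mP_0(x_i\otimes x_j).
\]
At $q=1$ the fraction is $n/2$ and $mP_0(x_i\otimes x_j)=\eta_{ij}\,x\cdot x/n$.
This proves the claim on generators. Covariance gives
\[
c_j\la(fg)=(c_a\la f)(L^{+a}{}_j\la g)+f\,(c_j\la g).
\]
At $q=1$ the braiding is the usual transposition, so $L^{+a}{}_j$ acts as
$\delta^a{}_j$. By induction on the degree, the action of $c_j$ is regular at
$q=1$ and is a derivation there. It is therefore determined by its values on the
generators.
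\end{proof}

\appendix
\section{Covariance and quasi-$*$ structure}

Here we verify the two facts presupposed in the statement of
Theorem~\ref{main}. The first is from \cite{con}, where the relation
(\ref{cross}) is interpreted in terms of braided crossed modules. The formulae of
Section~3 allow a direct check.

\begin{propos}\label{covariant}
The action of $H$ and the formulae (\ref{act}) make $C$ a $U$-module algebra.
\end{propos}

\begin{proof}
Lemma~\ref{first} only rewrites (\ref{act}), so we may use it. The maps
$b\otimes x\mapsto b\la x$ and $x\otimes c\mapsto c\la x$ are composites of
$H$-linear maps, which gives the relations (\ref{smash}). The conditions
involving units are immediate.

For $a,b\in B$ we have
$a\la(b\la\sigma x)=\ev(b,x_1)\ev(a,x_2)\sigma x_3=(ab)\la\sigma x$, so
$B\rtimes H$ acts. By (\ref{R})--(\ref{smash}),
\begin{align*}
b\la\sigma(xy)
&=\ev\big(b,x_1(\beta\la y_1)\big)\,\sigma\big((\alpha\la x_2)y_2\big)\\
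&=\ev(b_2,x_1)\,\ev(b_1,\beta\la y_1)\,
  (\beta'\la\sigma y_2)(\alpha'\alpha\la\sigma x_2)\\
&=(b_1\beta\la\sigma y)(\alpha b_2\la\sigma x)
 =\big(b_1\beta\la(\beta'\la\sigma y)\big)
  \big((\alpha\la b_2)\la(\alpha'\la\sigma x)\big).
\end{align*}
Since $\sigma(xy)=(\beta'\la\sigma y)(\alpha'\la\sigma x)$ and
$\Psi(\sigma\otimes\sigma)$ is bijective, this is the Leibniz rule for
$\Delta b$. Thus $C$ is a $B\rtimes H$-module algebra.

For $c,d\in C$, with product $cd$ in $C$,
\begin{align*}
(cd)\la\sigma x
&=\sigma\big(xc_1(\beta\la d_1)\big)(\alpha\la c_2)\,d_2\\
&=(\beta'\beta\la\sigma d_1)\big(\alpha'\la\sigma(xc_1)\big)(\alpha\la c_2)\,d_2
 =d\la(c\la\sigma x),
\end{align*}
so $C^\op$ acts. By (\ref{act}) and (\ref{R}), we have
$(\beta\la c_1)(c_2\alpha\la y)=(\beta\la(c_1\sigma c_2))(\alpha\la y)c_3=yc$.
This gives the Leibniz rule for $\Delta c$:
\begin{align*}
\big((\beta\la c_1)\la x\big)(c_2\alpha\la y)
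&=(\beta''\beta\la\sigma c_1)(\alpha''\la x)(\beta'\la c_2)
  (c_3\alpha'\alpha\la y)\\
&=(\beta''\beta\la\sigma c_1)(\alpha''\la x)(\alpha\la y)\,c_2=c\la(xy).
\end{align*}

It remains to check (\ref{cross}). In any module algebra,
$(k\la y)z=k_{(1)}\la\big(y\,(Sk_{(2)}\la z)\big)$. Take $k=b$ and use the first
formula of Lemma~\ref{second}, whose proof involves only $B\rtimes H$. We obtain
\[
(b\la y)\,z=\ev(\alpha\la b_2,z_2)\;b_1\beta\la(yz_1).
\]
Hence the left side of (\ref{cross}) sends $\sigma x$ to
\begin{align*}
\ev(\alpha\la b_2,c_3)\;b_1\beta\la\big(\sigma(xc_1)c_2\big)
&=\big(b\la\sigma(xc_1)\big)\,c_2\\
&=\ev(b_2,x_1)\,\ev(b_1,\beta\la c_1)\,
  \sigma\big((\alpha\la x_2)c_2\big)\,c_3\\
&=\ev(b_1,\beta\la c_1)\;c_2\alpha b_2\la\sigma x,
\end{align*}
where the last two steps use Lemma~\ref{first}. This is the action of the right
side.
\end{proof}

The second fact is from \cite[Proposition~A.1]{conf}, and our check of the cross
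relation follows the one given there. We write $\tau$ for the usual
transposition.

\begin{propos}\label{quasi}
The involutions of $H$, $B$ and $C$ extend to a $*$-algebra structure on $U$, and
$\bar\Delta=(*\otimes*)\circ\Delta\circ*$ satisfies
$\CR\,\bar\Delta u=(\tau\Delta u)\,\CR$. Thus $U$ is a quasi-$*$ Hopf algebra
with cocycle $\CR$.
\end{propos}

\begin{proof}
By (\ref{unitary}), applying $*$ to (\ref{smash}) gives instances of
\[
bh=h_{(2)}(S^{-1}h_{(1)}\la b),\qquad ch=h_{(1)}(Sh_{(2)}\la c),
\]
and these follow from (\ref{smash}). Next,
$\overline{\ev(h\la b,c)}=\ev(b^*,h^*\la c^*)$ and
$\alpha^*\otimes\beta^*=\beta\otimes\alpha$. So $*$ takes the left side of
(\ref{cross}) to
\[
\ev\big((b_2)^*,\beta\la(c_2)^*\big)\,(c_1)^*\alpha\,(b_1)^*,
\]
which by (\ref{star}) is the right side for $b^*,c^*$. Being an involution on the
free product of $H$, $B$ and $C^\op$, it also takes right sides to left sides.
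Hence it descends to $U$.

From (\ref{cop}), (\ref{star}) and (\ref{unitary}) we find
$\bar\Delta b=\bar\alpha b_2\otimes\bar\beta\la b_1$ and
$\bar\Delta c=\bar\alpha\la c_2\otimes\bar\beta c_1$. Then (\ref{smash}) and
(\ref{R}) give
\[
\CR\,\bar\Delta b=\alpha b_2\otimes b_1\beta=(\tau\Delta b)\,\CR,\qquad
\CR\,\bar\Delta c=c_2\alpha\otimes\beta c_1=(\tau\Delta c)\,\CR .
\]
On $H$ the required identity is quasitriangularity. It extends to $U$ because
$\bar\Delta$ and $\tau\Delta$ are algebra maps. The remaining conditions on the
cocycle are the first line of (\ref{R}) and the reality of $\CR$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{conf} S.~Majid, Braided geometry of the conformal algebra,
{\em J. Math. Phys.} 37 (1996); arXiv:q-alg/9601030.

\bibitem{qsta} S.~Majid, Quasi-$*$ structure on $q$-Poincar\'e algebras,
{\em J. Geom. Phys.} 22 (1997); arXiv:q-alg/9503014.

\bibitem{Swe} M.~E.~Sweedler, {\em Hopf Algebras}, Benjamin, 1969.

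\bibitem{alg} S.~Majid, Algebras and Hopf algebras in braided categories, in
{\em Advances in Hopf Algebras}, Lecture Notes Pure Appl. Math. 158, Marcel
Dekker, 1994, 55--105; arXiv:q-alg/9509023.

\bibitem{Sch} P.~Schauenburg, On the braiding on a Hopf algebra in a braided
category, {\em New York J. Math.} 4 (1998) 259--263.

\bibitem{con} S.~Majid, Double-bosonisation of braided groups and the
construction of $U_q(\mathfrak g)$, {\em Math. Proc. Cambridge Philos. Soc.} 125
(1999); arXiv:q-alg/9511001.

\bibitem{poi} S.~Majid, Braided momentum in the $q$-Poincar\'e group,
{\em J. Math. Phys.} 34 (1993) 2045--2058.

\bibitem{FRT} L.~D.~Faddeev, N.~Yu.~Reshetikhin and L.~A.~Takhtajan, Quantization
of Lie groups and Lie algebras, {\em Leningrad Math. J.} 1 (1990) 193--225.

\bibitem{euc} S.~Majid, $q$-Euclidean space and quantum Wick rotation by
twisting, {\em J. Math. Phys.} 35 (1994); arXiv:hep-th/9401112.

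\bibitem{Rad} D.~E.~Radford, The structure of Hopf algebras with a projection,
{\em J. Algebra} 92 (1985) 322--347.

\end{thebibliography}

\end{document}
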